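# A direct proof of the IPM–f-divergence generalization bound, and its exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Yu, Wang and Liao bound the out-of-distribution generalization gap by an integral probability metric (IPM) plus a function of an $f$-divergence. Their proof uses the variational representation of $f$-divergences and an inversion formula for Legendre transforms. We give a proof from the definitions, with one integration and no optimal choice of parameters. It needs none of their regularity assumptions on the cumulant bound $\psi$.

The printed statement combines two incompatible conventions for singular measures and, read literally, has a two-point counterexample. Our proof gives the whole statement under either consistent convention. Under the literal reading, it covers exactly the divergences, losses and reference measures for which the statement is true. In the remaining case we give a correction term with the best possible coefficient.

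## 1. The theorem

### Setting

We follow [1]. An algorithm maps i.i.d. samples $Z_1,\dots,Z_n\sim\nu$ to a hypothesis $W$. The test distribution is $\mu$, the loss is $\ell\ge0$, and $Q_W$ is a prior. On $\mathcal X=\mathcal W\times\mathcal Z$, let $P_i$ be the law of $(W,Z_i)$, and put

$$
Q=Q_W\otimes\mu,\qquad g(w,z)=\mathbb E_\mu\,\ell(w,Z)-\ell(w,z).
$$

The function $g$ is called $\bar\ell$ in [1]. We take it to be real-valued and $P_i$-integrable, so that the generalization gap is defined. By linearity, the gap is

$$
\mathrm{gen}=\frac1n\sum_{i=1}^n\mathbb E_{P_i}g .
$$

Let $f:(0,\infty)\to\mathbb R$ be convex with $f(1)=0$. Put $f(0)=f(0+)$ and $L=\lim_{x\to\infty}f(x)/x$. Write the Lebesgue decomposition of a probability measure $\eta$ as $\eta=rQ+\eta_\perp$, with $\eta_\perp\perp Q$. For a class $\Gamma$ of measurable functions, $0<b\le\infty$, and a real function $\psi$ on $(0,b)$, define

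$$
\begin{aligned}
D_f(\eta\|Q)&=\mathbb E_Q f(r)+L\,\eta_\perp(\mathcal X),
& W^\Gamma(P,\eta)&=\sup_{u\in\Gamma}\{\mathbb E_Pu-\mathbb E_\eta u\},\\
f^*(y)&=\sup_{x\ge0}\{xy-f(x)\},
& \Lambda(u)&=\inf_{\lambda\in\mathbb R}\{\lambda+\mathbb E_Qf^*(u-\lambda)\},\\
\psi^*(s)&=\sup_{0<t<b}\{ts-\psi(t)\},
& (\psi^*)^{-1}(D)&=\inf\{s\ge0:\psi^*(s)>D\}.
\end{aligned}
$$

We use $\infty\cdot0=0$ and $\inf\emptyset=+\infty$. An integral with infinite positive part counts as $+\infty$. Extending $f$ to negative arguments can only increase $f^*$ and $\Lambda$, so Theorem 1 below also holds for any such extension.

The main theorem of [1] reads as follows.

> **Statement S** ([1, Theorem 1]). Let $g\in\Gamma$. Let $\psi:[0,\infty)\to[0,\infty)$ be continuous and convex, with $\psi(0)=\psi'(0)=0$ and $\Lambda(tg)\le\psi(t)$ for $0<t<b$. Then
> $$
> \mathrm{gen}\le\frac1n\sum_{i=1}^n\ \inf_{\eta\in\mathcal P(\mathcal X)}\Big\{W^\Gamma(P_i,\eta)+(\psi^*)^{-1}\big(D_f(\eta\|Q)\big)\Big\}.\tag{1}
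> $$

### Singular measures

When $L<\infty$, the divergence $D_f$ lets $\eta$ put mass on a $Q$-null set at finite cost. But $\Lambda$ does not see the values of $g$ on that set. The two papers that [1] cites for $\Lambda$ avoid this mismatch in different ways:

- Birrell et al. [2] set $D_f(\eta\|Q)=+\infty$ unless $\eta\ll Q$.
- Agrawal and Horel [3], when singular measures are allowed, restrict the infimum in $\Lambda(u)$ to those $\lambda$ with $u-\lambda\le L$ everywhere. See also Terjék [4].

The definitions printed in [1] do neither. We treat all three readings at once. Throughout, let

$$
M=\operatorname*{ess\,sup}_Q\, g .
$$

**Theorem 1.** *Let $g\in\Gamma$, and let $\psi:(0,b)\to\mathbb R$ be any function with $\Lambda(tg)\le\psi(t)$ for $0<t<b$. Then (1) holds in each of the following cases.*

- *(a) $D_f$ follows the convention of [2].*
- *(b) $\Lambda$ follows the convention of [3].*
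- *(c) The definitions are as printed, and*
$$
L=\infty\quad\text{or}\quad g\le M\ \text{everywhere}.\tag{R}
$$

Condition (R) is automatic for KL, for $\chi^2$, and for every other superlinear $f$. Section 4 shows that the literal Statement S is false or vacuous whenever (R) fails.

## 2. Previous proofs, and what is new

The proof in [1] has three stages. It first quotes the variational representation

$$
D_f(\eta\|Q)=\sup_u\{\mathbb E_\eta u-\Lambda(u)\}.
$$

It then rescales this conjugate pair to obtain a bound with free parameters $t_i$, which is Proposition 1 there. Finally it optimizes these parameters with the inversion formula

$$
(\psi^*)^{-1}(D)=\inf_{0<t<b}\frac{D+\psi(t)}{t},
$$

quoted from [5, Lemma 2.4] for convex, continuously differentiable $\psi$ with $\psi(0)=\psi'(0)=0$. A second proof of Proposition 1 in [1] uses the infimal-convolution bound for $(f,\Gamma)$-divergences from [2]. The in-distribution KL case is due to Bu, Zou and Veeravalli [6].

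The underlying change-of-measure inequality has several other treatments.

- Agrawal and Horel [3] obtain it together with a converse, using convex duality on spaces of measures. They allow singular measures.
- Esposito and Gastpar [7] prove an abstract version for strongly convex $\psi$, by computing the optimal $t$.
- For $\eta\ll Q$, Jiao, Han and Weissman [8] and Picard-Weibel and Guedj [9] obtain change-of-measure bounds by integrating the scalar Young inequality. The latter also record that $f^*=\infty$ on $(L,\infty)$.
- For KL, Xu and Raginsky [10, Lemma A.1] start from the Donsker–Varadhan formula and allow arbitrary $\psi$, working with a generalized inverse.

This note contributes the following.

1. **A direct proof of the full bound** (Section 3). It removes both results quoted in [1], the intermediate proposition, and the optimization over $t$. It also drops continuity, convexity and nonnegativity of $\psi$, and both conditions at $0$. Unbounded losses and singular measures need no approximation argument.
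2. **The exact range of validity** of the printed statement (Section 4).
3. **A corrected bound** that holds under the printed hypotheses alone (Section 5).

The elementary ingredients are not new. For $\eta\ll Q$, our proof merges the ideas of [8, 9] and [10]. The simplification is that one pair $(t,\lambda)$, read off from the definitions, proves the whole theorem, including its singular part. To our knowledge, items 2 and 3 have not been stated before.

The proofs below use none of the cited results.

## 3. Proof of Theorem 1

Fix $\eta=rQ+\eta_\perp$, put $D=D_f(\eta\|Q)$, and take any $s\ge0$ with $\psi^*(s)>D$. If there is no such $s$, the expression in braces in (1) is $+\infty$, and this $\eta$ can be ignored.

By the definition of $\psi^*$, some $t\in(0,b)$ satisfies $\Lambda(tg)\le\psi(t)<ts-D$. By the definition of $\Lambda$, there is then a $\lambda$ such that $h=tg-\lambda$ satisfies

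$$
D+\mathbb E_Qf^*(h)<ts-\lambda. \tag{2}
$$

We have $h\le L$ almost everywhere for $\eta_\perp$. This is immediate in case (a), where $\eta_\perp=0$, in case (b), and when $L=\infty$. In the remaining case $g\le M$. Since $f^*(y)=\infty$ for $y>L$ (let $x\to\infty$ in its definition), (2) forces $h\le L$ $Q$-almost surely. Hence $h\le tM-\lambda\le L$ everywhere.

By the definition of $f^*$, we also have $rh\le f(r)+f^*(h)$. Therefore

$$
t\,\mathbb E_\eta g-\lambda
=\mathbb E_Q[rh]+\int h\,d\eta_\perp
\le \underbrace{\mathbb E_Qf(r)+L\,\eta_\perp(\mathcal X)}_{D}+\mathbb E_Qf^*(h)
<ts-\lambda. \tag{3}
$$

So $\mathbb E_\eta g<s$. As $g\in\Gamma$, this gives $\mathbb E_{P_i}g\le W^\Gamma(P_i,\eta)+s$. Take the infimum over $s$ and $\eta$, and average over $i$. $\qquad\blacksquare$

*Integrability.* The two upper bounds on $rh$ and $h$, together with (2), show that $h^+$ is $\eta$-integrable. So every integral in (3) exists in $[-\infty,\infty)$. If $\mathbb E_\eta g=-\infty$, then $W^\Gamma(P_i,\eta)=+\infty$ and the last step is trivial.

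## 4. Condition (R) is necessary

This section and the next use the definitions as printed. They are not needed for Theorem 1.

**Example 2.** Let $\mathcal W$ be a single point, and take

$$
\mathcal Z=\{0,1\},\qquad \mu=\delta_0,\qquad \nu=\delta_1,\qquad \ell(z)=1-z .
$$

Then $g(z)=z$, $Q=\delta_0$, $P_i=\delta_1$ and $\mathrm{gen}=1$.

Let $f(x)=(\sqrt x-1)^2$, the squared Hellinger generator. Then $D_f(P_i\|Q)=f(0)+L=2$. Since $g=0$ $Q$-almost surely, choosing $\lambda=0$ gives $\Lambda(tg)\le f^*(0)=0$. So for every $\varepsilon>0$, the function $\psi(t)=\varepsilon t^2$ satisfies the hypotheses of Statement S with $b=\infty$.

Here $(\psi^*)^{-1}(D)=2\sqrt{\varepsilon D}$. Choosing $\eta=P_i$ makes the IPM term zero for every $\Gamma$, so (1) would give

$$
1\le\sqrt{8\varepsilon}.
$$

This is false for $\varepsilon<1/8$.

The step of [1] that fails is the variational representation as stated there. In this example $\mathbb E_{P_i}[tg]-\Lambda(tg)\ge t$ is unbounded, although the divergence equals $2$.

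The failure is not special to this example.

**Theorem 3.** *Fix $f$, $\ell$, $\mu$, $\nu$, $Q_W$ and the algorithm. Suppose some pair $(b_0,\psi_0)$ satisfies the hypotheses of Statement S. Then (1) holds for every $(\Gamma,b,\psi)$ satisfying those hypotheses if and only if (R) holds.*

*Proof.* Sufficiency is Theorem 1(c). Suppose (R) fails. Then $L<\infty$, and $g(x_0)>M$ for some $x_0\in\mathcal X$. In particular $M<\infty$. Each $g(w,\cdot)$ has $\mu$-mean zero, so $\mathbb E_Qg^-=\mathbb E_Qg^+<\infty$. Thus $\mathbb E_Qg=0$ and $M\ge0$.

Take $\Gamma=\{g\}$, $b=\infty$ and $\psi(t)=\Lambda(tg)$. We first show that

$$
0\le\psi(t)\le tM\qquad(t\ge0). \tag{4}
$$

The lower bound follows from $f^*(y)\ge y$ and $\mathbb E_Qg=0$. For the upper bound, let $c$ be a subgradient of $f$ at $1$. Then $f(x)\ge c(x-1)$ for $x\ge0$, so $f^*(y)\le c$ for $y\le c$. Choosing $\lambda=tM-c$ gives $\psi(t)\le tM$.

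The function $\psi$ is convex, being the infimum over $\lambda$ of a function jointly convex in $(t,\lambda)$. By convexity and (4), it is continuous on $[0,\infty)$ with $\psi(0)=0$. Since $0\le\psi\le\psi_0$ near $0$, we also have $\psi'(0)=0$. So $\psi$ satisfies the hypotheses of Statement S.

By (4), $\psi^*(s)=\infty$ for $s>M$. Hence $(\psi^*)^{-1}(D)\le M$ for every finite $D$.

Choose $\varepsilon\in(0,1)$ with $(1-\varepsilon)g(x_0)>M$, and let

$$
\eta=\varepsilon Q+(1-\varepsilon)\delta_{x_0}.
$$

The point $x_0$ lies in the $Q$-null set $\{g>M\}$, so $D_f(\eta\|Q)=f(\varepsilon)+(1-\varepsilon)L<\infty$. The right side of (1) is therefore at most

$$
\mathrm{gen}-\mathbb E_\eta g+M=\mathrm{gen}-(1-\varepsilon)g(x_0)+M<\mathrm{gen}.\qquad\blacksquare
$$

Theorem 3 concerns the general statement. It does not say that the particular corollaries in [1] fail, since a particular $\psi$ may also satisfy the hypothesis of Theorem 1(b).

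## 5. A bound with no side condition

**Corollary 4.** *With the printed definitions, let $g\in\Gamma$, and let $\psi:(0,b)\to\mathbb R$ satisfy $\Lambda(tg)\le\psi(t)$ for $0<t<b$. Then*

$$
\mathrm{gen}\le\frac1n\sum_{i=1}^n\ \inf_{\eta\in\mathcal P(\mathcal X)}\Big\{W^\Gamma(P_i,\eta)+(\psi^*)^{-1}\big(D_f(\eta\|Q)\big)+\mathbb E_\eta(g-M)^+\Big\}.
$$

*The coefficient $1$ of the last term cannot be reduced.*

*Proof.* The function $\tilde g=\min(g,M)$ equals $g$ $Q$-almost surely. So it has the same essential supremum, it satisfies (R), and $\Lambda(t\tilde g)=\Lambda(tg)$. The derivation of (3) used neither the special form of $g$ nor its membership in $\Gamma$. Applied to $\tilde g$, it gives $\mathbb E_\eta\tilde g<s$ whenever $s\ge0$ and $\psi^*(s)>D_f(\eta\|Q)$.

We may assume that $\mathbb E_\eta(g-M)^+$ is finite. Since $g=\tilde g+(g-M)^+$, we get

$$
\mathbb E_{P_i}g\le W^\Gamma(P_i,\eta)+s+\mathbb E_\eta(g-M)^+ .
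$$

Take infima and average as before.

For sharpness, take $\eta=P_i$ in Example 2, where $M=0$. A coefficient $\kappa$ on the last term would give $1\le\sqrt{8\varepsilon}+\kappa$ for every $\varepsilon>0$. Hence $\kappa\ge1$. $\qquad\blacksquare$

Under (R), the added term vanishes for every $\eta$ of finite divergence, and Corollary 4 is exactly (1).

## References

[1] W. Liu, G. Yu, L. Wang and R. Liao. An information-theoretic framework for out-of-distribution generalization with applications to stochastic gradient Langevin dynamics. arXiv:2403.19895.

[2] J. Birrell, P. Dupuis, M. A. Katsoulakis, Y. Pantazis and L. Rey-Bellet. $(f,\Gamma)$-divergences: interpolating between $f$-divergences and integral probability metrics. *J. Mach. Learn. Res.* 23 (2022). arXiv:2011.05953.

[3] R. Agrawal and T. Horel. Optimal bounds between $f$-divergences and integral probability metrics. *J. Mach. Learn. Res.* 22 (2021). arXiv:2006.05973.

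[4] D. Terjék. Moreau–Yosida $f$-divergences. ICML 2021. arXiv:2102.13416.

[5] S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.

[6] Y. Bu, S. Zou and V. V. Veeravalli. Tightening mutual information-based bounds on generalization error. *IEEE J. Sel. Areas Inf. Theory* 1 (2020).

[7] A. R. Esposito and M. Gastpar. From generalisation error to transportation-cost inequalities and back. arXiv:2202.03956.

[8] J. Jiao, Y. Han and T. Weissman. Dependence measures bounding the exploration bias for general measurements. arXiv:1612.05845.

[9] A. Picard-Weibel and B. Guedj. Change of measure through the Legendre transform. arXiv:2202.05568.

[10] A. Xu and M. Raginsky. Minimum excess risk in Bayesian learning. arXiv:2012.14868.
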